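\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\lk}{\operatorname{\ell{\it k}}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\co}{\colon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
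\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Bounding in codimension two and signatures of links]{Bounding in codimension two and signatures \\ of links in thickened surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a codimension two submanifold of a compact smooth manifold bounds an embedded hypersurface, with no assumption on dimension, orientability or torsion. The complete obstruction is a half of the twisted normal Euler class. We compute it for closed surfaces in all 4-manifolds, and we classify closed surfaces in nonorientable 4-manifolds up to cobordism. For every $n\geq 5$, we find a submanifold of $S^n$ with zero Euler class that does not bound.

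We then define a signature function for every link in a thickened surface, null-homologous or not, and prove a Murasugi-Tristram inequality for arbitrary cobordisms. For a $\ZZ/2$ null-homologous knot, it shows that the average of the two Gordon-Litherland signatures bounds the slice genus. A single signature does not: there are knots of slice genus at most one with arbitrarily large signature.
\end{abstract}

\maketitle

\section*{Introduction}
In \cite{BK}, Boden and Karimi used the Gordon-Litherland pairing to obstruct sliceness of $\ZZ/2$ null-homologous knots in thickened surfaces. Their main result, \cite[Theorem 2.1]{BK}, concerns a closed nonorientable surface $E$ in $W\times I$, where $W$ is a compact oriented 3-manifold. It says that $E$ bounds an embedded 3-manifold if its $\ZZ/2$ homology class and its normal Euler number both vanish. Hellsten \cite[Theorems 1.3 and 1.4]{Hellsten} recently extended this to codimension two submanifolds of any manifold, under the hypothesis that the twisted cohomology group containing the Euler class has no 2-torsion. That hypothesis holds for surfaces in orientable 4-manifolds, but it can fail in nonorientable 4-manifolds and in all higher dimensions.

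In this paper, we solve the problem without the hypothesis. A $\ZZ/2$ null-homology $\ga$ of a codimension two submanifold $E\subset M$ determines a twisted integral class $h(\ga)$ on $E$ whose double is the Euler class. Our main result, Theorem \ref{main}, states that $E$ bounds if and only if $h(\ga)=0$ for some $\ga$, and it allows the boundary values on $\partial M$ to be prescribed. In addition to the two known obstructions there is thus exactly one more, the Bockstein of a self-linking class (Corollary \ref{three}).

In dimension four, we express the answer in terms of Euler numbers and linking numbers (Theorem \ref{four}). For instance, a connected closed surface with nonorientable neighborhood bounds if and only if it is $\ZZ/2$ null-homologous and has even Euler characteristic. It follows that closed surfaces in a nonorientable 4-manifold are classified up to cobordism by their homology class and the parity of their Euler characteristic (Corollary \ref{cobordant}). The orientable case is \cite[Theorem E]{Hellsten}. The third obstruction is nonzero on examples in dimension four and in every sphere $S^n$ with $n\geq 5$ (Example \ref{hopf} and Theorem \ref{sphere}).

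Next we turn to the application for which the bounding theorem was intended. A $\ZZ/2$ null-homologous knot $K\subset\Si\times I$ has two classes of spanning surfaces, represented by $F$ and $F^*$, and hence two signatures and two nullities. Theorem 3.6 of \cite{BK} gives the bound $|\si(K,F)|\leq 2g(S)+n(K,F)$ for an oriented surface $S\subset W\times I$ with boundary $K$, \emph{provided} that $F\cup S$ is $\ZZ/2$ null-homologous. Because of this proviso, it is not a bound on the slice genus $g_s(K)$, and the remaining case is left open there.

We settle that case. The proviso cannot be dropped, since there are knots with $g_s(K)\leq 1$, $n(K,F)=0$ and $\si(K,F)$ arbitrarily large (Theorem \ref{counter}). What holds unconditionally is
$$|\si(K,F)+\si(K,F^*)|\leq 4g_s(K)+n(K,F)+n(K,F^*).$$
In fact, the knot need not be null-homologous at all. We define a signature function $\wh\si_\om(L)$ and a nullity function $\wh\eta_\om(L)$ for every link in a thickened surface, and Theorem \ref{MT} shows that
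$$\big|\wh\si_\om(L_1)-\wh\si_\om(L_0)-\tfrac12 e(S)\big|+\big|\wh\eta_\om(L_1)-\wh\eta_\om(L_0)\big|\leq-\chi(S)$$
for every cobordism $S$, orientable or not, and for a dense set of $\om\in S^1$. In particular, both functions are concordance invariants of links. This answers, for signatures, the question about links raised at the end of \cite{BK}.

The knots in Theorem \ref{counter} are almost classical. Therefore the slice genus bound for almost classical knots, as it is stated in the introduction of \cite{BCG} (we refer to the arXiv version), also needs a homological hypothesis. Its consequence for the ordinary signature of a classical knot is recovered, in the smooth category, in Corollary \ref{genus}.

Several of our ingredients have a history. Bounding results for nonorientable surfaces go back to Gordon and Litherland \cite{GL} and to Baykur and Sunukjian \cite{BS}. Hellsten shows that bounding is equivalent to the existence of a normal field with null-homologous push-off, and $h$ measures the failure to find one. The halving of the Euler class in a double branched cover is familiar from Massey's work \cite{Massey}. For null-homologous knots, our signature functions are averages of the mock Levine-Tristram signatures of \cite{BK2}. A double cover of $W$ is used for slice disks in \cite[Theorem 2.3]{BK}, and N.~Kamada \cite{Kamada} used double covers to make virtual link diagrams checkerboard colorable. Estimating twisted Betti numbers by reduction modulo a prime is a standard route to the classical Murasugi-Tristram inequality, see \cite{Viro, CNT}.

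Section \ref{sec1} collects the definitions for links in thickened surfaces. Section \ref{sec2} contains the main theorem and its evaluation in dimension four and in spheres. The signature inequalities are proved in Section \ref{sec3}. In Section \ref{sec4}, we deduce the slice genus bounds and construct the examples that limit them.

\medskip\noindent
{\textbf{Conventions.}}
Manifolds and embeddings are smooth, and corners are rounded when necessary. Submanifolds need not be connected or orientable. We write $I=[0,1]$.

\section{Preliminaries}\label{sec1}
This section fixes notation for links, cobordisms and the forms attached to a spanning surface. It is not needed for Section \ref{sec2}.

\subsection{Basic notions}
Let $\Si$ be a closed oriented surface, possibly disconnected, and let $p\co\Si\times I\to\Si$ be the projection. Links $L\subset\Si\times(0,1)$ are oriented and are assumed to meet every component of $\Si\times I$. A \emph{spanning surface} for $L$ is a compact surface $F\subset \Si\times(0,1)$ without closed components such that $\partial F=L$ as unoriented manifolds.

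For disjoint 1-cycles $J$ and $K$, let $\lk(J,K)$ be the signed number of crossings at which $J$ passes over $K$. When $J$ is a link, this is the value on $K$ of the class in $H^1(\Si\times I\sm J,\Si\times\{1\};\ZZ)$ that equals $1$ on each meridian. We have
\begin{equation}\label{asym}
\lk(J,K)-\lk(K,J)=p_*J\cdot p_*K,
\end{equation}
see \cite[\S 3.1]{BK2}. Reversing the orientation of $\Si$ changes the sign of $\lk$.

\subsection{Cobordisms and slice genus}
The following definition is a version of Turaev's \cite{Turaev}.

\begin{definition}
A \emph{cobordism} from $L_0\subset\Si_0\times I$ to $L_1\subset\Si_1\times I$ consists of a compact oriented 3-manifold $W$ with $\partial W=-\Si_0\sqcup\Si_1$ and a compact properly embedded surface $S\subset W\times(0,1)$ with boundary $L_0\sqcup L_1$, each component of which meets both $L_0$ and $L_1$. It is \emph{oriented} if $S$ is oriented with $\partial S=-L_0\sqcup L_1$. A \emph{concordance} is an oriented cobordism made of annuli. The \emph{slice genus} $g_s(K)$ of a knot is the least genus of an oriented cobordism from the unknot in $S^2\times I$ to $K$.
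\end{definition}

Since $S$ has no closed components, it has a nowhere zero normal field. Let $S'$ be the resulting push-off and $L_0', L_1'$ its boundary links, oriented parallel to $L_0,L_1$. The \emph{normal Euler number} of $S$ is
$$e(S)=\lk(L_0,L_0')-\lk(L_1,L_1').$$
Two normal fields differ by a class in $H^1(S)$ with coefficients twisted by $w_1(S)$. Such a class vanishes on the boundary of the twisted fundamental class, so $e(S)$ does not depend on the field.

If the cobordism is oriented, then $e(S)=0$. Indeed, there is a class in $H^1(W\times I\sm S,W\times\{1\};\ZZ)\cong H^0(S;\ZZ)$ that equals $1$ on each oriented meridian. Its value on $\partial S'$ is $\pm e(S)$, and $\partial S'$ bounds in the complement of $S$.

\subsection{Gordon-Litherland pairing}
Let $F$ be a spanning surface for $L$. For a 1-cycle $a$ in $F$, let $\tau a$ be its push-off to both sides of $F$. Set $\cL_F(a,b)=\lk(\tau a,b)$ and $\Om_F(a,b)=p_*a\cdot p_*b$. By \cite[\S 3.1]{BK2},
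\begin{equation}\label{GLform}
\cL_F=\cG_F+\Om_F,
\end{equation}
where $\cG_F$ is the symmetric Gordon-Litherland pairing of \cite{GL,BCK}. Let $e(F,L)=-\lk(L,L')$, where $L'$ is the push-off of $L$ in the direction pointing away from $F$.

For a unit complex number $\om\neq1$, consider the bilinear form
$$\cH^\om_F=\cG_F+\frac{1+\om}{1-\om}\,\Om_F$$
on $H_1(F;\CC)$. The coefficient of $\Om_F$ is purely imaginary, so its matrix in an integral basis is Hermitian. Define
$$\si_\om(L,F)=\sig\cH_F^\om+\tfrac12e(F,L),\qquad \eta_\om(L,F)=\operatorname{nullity}\cH^\om_F+b_0(F).$$
For connected $F$, the invariants of \cite{BK,BCK} are $\si(L,F)=\si_{-1}(L,F)$ and $n(L,F)=\operatorname{nullity}\cG_F$. Adding a half-twisted band to $F$ adds an orthogonal summand $[\pm1]$ to $\cH^\om_F$ and changes the framing of one component of $L$ by $\pm2$. It leaves $\si_\om$ and $\eta_\om$ unchanged.

When $\Si$ and $F$ are connected, let $F^*$ be obtained by tubing $F$ to a copy of $\Si$ lying below it. Then $e(F^*,L)=e(F,L)$ and $H_1(F^*)=H_1(F)\oplus H_1(\Si)$. By \eqref{asym}, for $a,b\in H_1(F)$ and $x,y\in H_1(\Si)$,
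\begin{equation}\label{dual}
\cL_{F^*}(a+x,b+y)=\cL_F(a,b)+2\,p_*a\cdot y+x\cdot y.
\end{equation}

We call $\om$ \emph{admissible} if it is a root of unity whose order is not a power of $2$. Such points are dense in the circle.

\section{Main theorem}\label{sec2}
In this section, we construct the obstruction and prove that it is complete. We then evaluate it in dimension four and in spheres.

\subsection{The half Euler class}
Let $M$ be a compact $n$-manifold and $E\subset M$ a compact properly embedded submanifold of codimension two. Let $F\subset\partial M$ be a compact $(n-2)$-manifold with $\partial F=\partial E$. We say that $(E,F)$ \emph{bounds} if there is a compact $(n-1)$-manifold $V\subset M$ with $\partial V=E\cup F$, with a corner along $\partial E$, that meets $\partial M$ transversally and exactly in $F$. If $E$ is closed and $F$ is empty, we just say that $E$ bounds.

Let $\nu$ be the normal bundle of $E$, let $w=w_1(\nu)$, and let $\ZZ_w$ denote the integers twisted by $w$. We identify the unit circle bundle $T\to E$ of $\nu$ with the frontier of a tubular neighborhood in which $F$ is radial. Let $u_0$ be the section of $T$ over $\partial E$ that points away from $F$. The obstruction to extending $u_0$ over $E$ is the Euler class
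$$e\in H^2(E,\partial E;\ZZ_w).$$
We write $\be_w$ for the Bockstein of $0\to\ZZ_w\xrightarrow{2}\ZZ_w\to\ZZ/2\to0$. For a class $y$ of degree one, the mod 2 reduction of $\be_w(y)$ is $y^2+wy$.

\begin{definition}
A \emph{branching class} is a class $\ga\in H^1(M\sm E,\partial M\sm F;\ZZ/2)$ that equals $1$ on every meridian of $E$ and on every short arc in $\partial M$ crossing $F$ once.
\end{definition}

Lefschetz duality identifies this group with $H_{n-1}(M,E\cup F;\ZZ/2)$, and the branching classes correspond to the elements with boundary $[E\cup F]$. Hence they exist if and only if $[E\cup F]=0$ in $H_{n-2}(M;\ZZ/2)$. In that case they form a coset of $H_{n-1}(M;\ZZ/2)\cong H^1(M,\partial M;\ZZ/2)$.

A branching class $\ga$ amounts to a Euclidean line bundle $\la$ on $M\sm E$, nontrivial on every meridian, together with a unit section $\phi$ over $\partial M\sm F$ that changes sign across $F$. The unit vectors of $\la|_T$ form a double cover $\wt T\to T$ that is connected over each fiber of $T$. Thus $\wt T$ is another circle bundle over $E$, with the same orientation character $w$, and $\phi\circ u_0$ is a section of it over $\partial E$. The \emph{half Euler class}
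$$h(\ga)\in H^2(E,\partial E;\ZZ_w)$$
is the obstruction to extending this section over $E$. Equivalently, it is the Euler class of the branch set in the double branched cover defined by $\ga$.

\begin{lemma}\label{half}
Let $\ga$ be a branching class.
\begin{itemize}
\item[(i)] $2h(\ga)=e$.
\item[(ii)] $h(\ga+x)=h(\ga)+\be_w(x|_E)$ for all $x\in H^1(M,\partial M;\ZZ/2)$.
\item[(iii)] If $u$ is a section of $T$ extending $u_0$, then $h(\ga)=\be_w(u^*\ga)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\TT=\RR_w/\ZZ_w$ be the bundle of rotation groups of the fibers of $\nu$. Both $T$ and $\wt T$ are principal $\TT$-bundles trivialized over $\partial E$, and $T=\wt T/\{\pm1\}$. Such bundles form the sheaf cohomology group $H^1(E,\partial E;\TT)$, and the Euler class is the connecting isomorphism from this group to $H^2(E,\partial E;\ZZ_w)$. Under it, the two maps in
$$\{\pm1\}\longrightarrow\TT\longrightarrow\TT/\{\pm1\}\cong\TT$$
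induce $\be_w$ and multiplication by $2$, respectively. This gives (i). Replacing $\ga$ by $\ga+x$ twists $\wt T$ by the $\{\pm1\}$-bundle $x|_E$, which gives (ii). Finally, the preimage of $u(E)$ in $\wt T$ is a reduction of $\wt T$ to a $\{\pm1\}$-bundle with class $u^*\ga$, which gives (iii).
\end{proof}

\begin{theorem}\label{main}
Let $M$ be any compact manifold and let $E,F$ be as above. Then $(E,F)$ bounds if and only if there is a branching class $\ga$ with $h(\ga)=0$.
\end{theorem}

\begin{proof}
Suppose that $\partial V=E\cup F$, and let $\ga$ be the branching class dual to $V$. The normal field $u$ on $E$ that points away from $V$ extends $u_0$. The push-off $u(E)$ misses $V$, so $u^*\ga=0$. Then $h(\ga)=0$ by Lemma \ref{half}(iii).

Conversely, suppose that $h(\ga)=0$. Choose a section $\wt u$ of $\wt T$ extending $\phi\circ u_0$, and let $u$ be its image in $T$. For $x\in E$, we regard $\wt u(x)$ as a unit vector of $\la$ at $u(x)$. Define a section $f$ of $\la|_T$ as follows. At a point reached from $u(x)$ by moving through an angle $\theta$ in the fiber, its value is $\cos(\theta/2)$ times the parallel transport of $\wt u(x)$ along that path. This is well defined: the function $\cos(\theta/2)$ is even, and both factors change sign when $\theta$ increases by $2\pi$. The section $f$ is smooth and vanishes transversally, exactly along the antipodal section $-u(E)$. Over $\partial E$, it is a positive multiple of $\phi$ away from $F$.

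Let $X$ be the compact exterior of $E$. Since $\phi$ changes sign across $F$, we can extend $f$ over $X\cap\partial M$ so that it vanishes transversally along $F$ and is a positive multiple of $\phi$ elsewhere. Now extend $f$ over $X$, as a product on collars and transverse to the zero section. Its zero set is a compact hypersurface in $X$ with boundary $-u(E)\cup(F\cap X)$. Adding the radial segments from $-u(E)$ to $E$ produces $V$.
\end{proof}

Combining the theorem with Lemma \ref{half} gives the following form of the criterion.

\begin{corollary}\label{three}
The pair $(E,F)$ bounds if and only if
\begin{itemize}
\item[(i)] $[E\cup F]=0$ in $H_{n-2}(M;\ZZ/2)$,
\item[(ii)] $e=0$, and
\item[(iii)] $\be_w(u^*\ga)=\be_w(x|_E)$ for some $x\in H^1(M,\partial M;\ZZ/2)$.
\end{itemize}
In (iii), $\ga$ is any branching class and $u$ is any section of $T$ extending $u_0$.
\end{corollary}

When $M=S^n$, the class $u^*\ga$ sends a loop in $E$ to the mod 2 linking number of its push-off with $E$. If $H^2(E,\partial E;\ZZ_w)$ has no 2-torsion, then (iii) is automatic. This recovers \cite[Theorem 2.1]{BK} and the compact smooth case of \cite[Theorem 1.4]{Hellsten}.

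\subsection{Surfaces in 4-manifolds}
Let $E$ be a closed surface in the interior of a compact 4-manifold $M$, with components $E_i$, and suppose that $[E]=0$ in $H_2(M;\ZZ/2)$. Call $E_i$ \emph{twisted} if $w_1(M)|_{E_i}\neq0$. Since $w+w_1(E)=w_1(M)|_E$, Poincar\'e duality shows that $H^2(E_i;\ZZ_w)$ is $\ZZ/2$ if $E_i$ is twisted and $\ZZ$ otherwise.

An untwisted component has an integral Euler number $e(E_i)$, defined up to sign. On a twisted component, $e=2h(\ga)$ vanishes, so there is a nowhere zero normal field. Let $c_i\subset E_i$ be a curve dual to $w_1(M)|_{E_i}$, and let $c_i'$ be its push-off along such a field. For a 1-cycle $c$ in $M\sm E$ that is zero in $H_1(M,\partial M;\ZZ/2)$, the number $\ga(c)$ is independent of $\ga$. It is the mod 2 linking number of $c$ with $E$.

\begin{theorem}\label{four}
A $\ZZ/2$ null-homologous closed surface $E$ in a compact 4-manifold $M$ bounds if and only if
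\begin{itemize}
\item[(i)] $e(E_i)=0$ for every untwisted component, and
\item[(ii)] $\sum_{i\in J}c_i'$ has even linking number with $E$ for every set $J$ of twisted components such that $\sum_{i\in J}[c_i]=0$ in $H_1(M,\partial M;\ZZ/2)$.
\end{itemize}
If $E$ is connected and twisted, then it bounds if and only if $\chi(E)$ is even.
\end{theorem}

\begin{proof}
On an untwisted component, $h(\ga)$ vanishes exactly when $e(E_i)$ does. On a twisted component, $h(\ga)$ is detected by its mod 2 reduction $\bar h$. Let $u$ be the chosen normal field and put $y=u^*\ga$. Lemma \ref{half}(iii) and the Wu formula $y^2=w_1(E_i)y$ give
$$\langle\bar h,[E_i]\rangle=\langle y^2+wy,[E_i]\rangle=\langle w_1(M)y,[E_i]\rangle=\ga(c_i').$$
So we need a class $x\in H^1(M,\partial M;\ZZ/2)$ with $x(c_i)=\ga(c_i')$ for all twisted $E_i$. By linear algebra, one exists if and only if (ii) holds. The first statement now follows from Theorem \ref{main}.

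For the second, it suffices to show that $\langle \bar h,[E]\rangle\equiv\chi(E)\pmod 2$ for every $\ga$. The bundle $\wt T$ is the circle bundle of a plane bundle with Stiefel-Whitney classes $w$ and $\bar h$. Its projectivization is $T$, and the tautological line bundle is $\la|_T$. Hence $\ga^2=w\ga+\bar h$ on $T$, and so $\ga^3=(w^2+\bar h)\ga$. The exterior of $E$ is a cobordism from $T$ to $\partial M$, where $\ga$ vanishes. Therefore
$$0=\langle\ga^3,[T]\rangle=\langle w^2+\bar h,[E]\rangle.$$
Finally, $w^2=w_1(M)^2+w_1(E)^2$. The first term vanishes on $[E]$ because $E$ is null-homologous, and the second gives $\chi(E)$ mod 2.
\end{proof}

\begin{example}\label{hopf}
Let $\rho$ be the reflection of $B^3$ in a plane. Choose a Hopf link $A\cup B$ of round circles, with $A$ in the plane and $B$ perpendicular to it and invariant under $\rho$. The mapping torus $M$ of $\rho$ contains a torus $E_1$ swept out by $A$ and a Klein bottle $E_2$ swept out by $B$. Each bounds the mapping torus of a flat disk, so $E=E_1\cup E_2$ is null-homologous and has zero Euler class. Both components are twisted. We can take $c_1=A$, pushed off within its plane. Then $c_1'$ is null-homologous and links $E$ once, so $E$ does not bound.
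\hfill$\Diamond$
\end{example}

Two closed surfaces $E_0,E_1$ in the interior of $M$ are \emph{cobordant} if $E_0\times\{0\}\cup E_1\times\{1\}$ is the boundary of a compact 3-manifold properly embedded in $M\times I$.

\begin{corollary}\label{cobordant}
Let $M$ be a compact, connected, nonorientable 4-manifold. Closed surfaces $E_0,E_1\subset M$ are cobordant if and only if $[E_0]=[E_1]$ in $H_2(M;\ZZ/2)$ and $\chi(E_0)\equiv\chi(E_1)\pmod2$.
\end{corollary}

\begin{proof}
The conditions are clearly necessary. For the converse, recall that cobordism classes correspond to homotopy classes of maps $(M,\partial M)\to(MO(2),*)$ \cite{Thom}. The Thom space $MO(2)$ is simply connected, and $\pi_2=\ZZ/2$ is detected by the Thom class. Also $\pi_3=0$, since every link in $S^3$ has a spanning surface. Thus the maps for $E_0$ and $E_1$ are homotopic on the complement of an open 4-ball, and they differ by the action of an element of $\pi_4$. In other words, $E_1$ is cobordant to $E_0\sqcup P$ for a closed surface $P$ in a small ball disjoint from $E_0$. Necessarily $\chi(P)$ is even, and we may assume that $P$ is nonempty.

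The exterior $M'$ of $E_0$ is connected and nonorientable. Attach tubes to $P$ in $M'$ to make it connected, and attach one more along an orientation-reversing loop. This does not change the cobordism class of $P$ in $M'$. The result is connected, twisted and null-homologous in $M'$, with even Euler characteristic, so it bounds in $M'$ by Theorem \ref{four}. Pushing the 3-manifold into $M'\times I$ shows that $P$ is null-cobordant in $M'$. Hence $E_0\sqcup P$ is cobordant to $E_0$.
\end{proof}

\subsection{Higher dimensions}
Conditions (i) and (ii) of Corollary \ref{three} suffice when $n\leq3$, and when $n=4$ and $M$ is orientable. In all higher dimensions they are insufficient, even in the sphere.

\begin{theorem}\label{sphere}
For every $n\geq5$, the product of the Klein bottle with $(S^1)^{n-4}$ has an embedding in $S^n$ that admits a nowhere zero normal field but does not bound.
\end{theorem}

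\begin{proof}
Embed a solid Klein bottle $Q$ in $B^3\times S^1\subset B^4$ by letting a flat disk in $B^3$ make a half turn about a diameter. Since $B^4\times(S^1)^{n-5}$ embeds in $B^{n-1}$, we obtain
$$V_1=Q\times(S^1)^{n-5}\times S^1\subset B^{n-1}\times S^1\subset S^n.$$
Let $E_1=\partial V_1$, and let $E_2\cong S^{n-2}$ be the core of the complement of $B^{n-1}\times S^1$. Choose a one-sided curve $c\subset\partial Q$ and put $C=c\times\{\mathrm{pt}\}\times S^1\subset E_1$. Let $C'$ be the push-off of $C$ in the direction away from $V_1$. Form $E$ by joining $E_1$ to $E_2$ with a thin tube along an arc that misses $C\cup C'$. Then $E$ is diffeomorphic to $E_1$.

Take the normal field on $E_1$ that points away from $V_1$, and any nowhere zero normal field on $E_2$. The obstruction to extending them over the tube $S^{n-3}\times I$ lies in a group isomorphic to $H^1(S^{n-3};\ZZ)=0$. Thus we get a nowhere zero normal field $u$ on $E$ with $u(C)=C'$.

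The branching class $\ga$ is unique and is given by mod 2 linking with $E$. For loops in $C'$, this is the sum of the linking numbers with $E_1$ and $E_2$, because $C'$ misses the solid tube. The first vanishes since $C'$ misses $V_1$. The second is the class $t\in H^1(C;\ZZ/2)$ pulled back from the last circle. So $h(\ga)|_C$ reduces mod 2 to $t^2+wt=wt$. This is nonzero, because $w=w_1(E)$ is nonzero on $c$. By Theorem \ref{main}, $E$ does not bound.
\end{proof}

\section{Signature inequalities}\label{sec3}
We now return to links in thickened surfaces. We first prove an inequality under a homological hypothesis, and then we remove the hypothesis by passing to a canonical double cover.

\subsection{Null-homologous cobordisms}

\begin{theorem}\label{nullhom}
Let $S\subset W\times I$ be a cobordism from $L_0$ to $L_1$. Let $F_0,F_1$ be spanning surfaces with $[F_0\cup S\cup F_1]=0$ in $H_2(W\times I;\ZZ/2)$. Then for every admissible $\om$,
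$$\big|\si_\om(L_1,F_1)-\si_\om(L_0,F_0)-\tfrac12e(S)\big|+\big|\eta_\om(L_1,F_1)-\eta_\om(L_0,F_0)\big|\leq-\chi(S).$$
\end{theorem}

\begin{proof}
Write $F=F_0\sqcup F_1$ and $L=L_0\sqcup L_1$, regarded as lying in $\partial W\times I$, and put $\eta_j=\eta_\om(L_j,F_j)$.

\smallskip\noindent\emph{Step 1: a bounding 3-manifold.}
Since $W\times I$ is oriented, $H^2(S,\partial S;\ZZ_w)$ is free abelian, with one generator for each component of $S$. By Lemma \ref{half}(i), the Euler number of each component relative to $F$ is even. Adding half-twisted bands to $F$, we make all of these numbers zero. This changes neither the hypothesis nor the inequality. By Corollary \ref{three}, there is then a compact 3-manifold $V\subset W\times(0,1)$ with $\partial V=S\cup F$ that meets $\partial W\times I$ transversally in $F$.

Pushing $S$ away from $V$ shows that $e(S)=e(F_1,L_1)-e(F_0,L_0)$. Since $\partial W=-\Si_0\sqcup\Si_1$, we have $\cH^\om_F=(-\cH^\om_{F_0})\oplus\cH^\om_{F_1}$. So we must prove that
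\begin{equation}\label{goal}
|\sig\cH^\om_F|\leq-\chi(S)-|\eta_1-\eta_0|.
\end{equation}

\smallskip\noindent\emph{Step 2: twisted homology.}
Glue the ends of $I$ to form $Z=W\times S^1$, and let $\CC_\om$ be the local system with holonomy $\om$ around $S^1$. It is trivial on $W\times(0,1)$. Since $\om\neq 1$, both $Z$ and $\partial Z$ are acyclic with these coefficients. Set
$$X=Z\sm S,\quad Y=Z\sm V,\quad X_\partial=\partial Z\sm L,\quad Y_\partial=\partial Z\sm F.$$
Let $\La$ be the local system on $X$ that equals $\CC_\om$ on $Y$ and acquires an extra sign on crossing $V$. The spaces $X$ and $X_\partial$ will always carry the coefficients $\La$, the spaces $Y$ and $Y_\partial$ the coefficients $\CC_\om$, and $V$ and $F$ the constant coefficients $\CC$.

The restriction of $\La$ to $V\sm S$ is the orientation system of its normal bundle. Hence the Thom isomorphism gives $H_{k+1}(X,Y)\cong H_k(V)$. Under it, the boundary map becomes the two-sided push-off $\tau$, because the coefficient changes sign across $V$. Acyclicity and Poincar\'e-Lefschetz duality give
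$$H_k(Y)\cong H_{k+1}(Z,Y;\CC_\om)\cong H^{3-k}(V,F).$$
In the same way, $H_{k+1}(X_\partial,Y_\partial)\cong H_k(F)$ and $H_k(Y_\partial)\cong H^{2-k}(F)$. We obtain a diagram with exact rows, commutative up to sign, in which $i\co F\to V$ is the inclusion and $\delta$ is the coboundary:
$$\xymatrix{
H_2(X_\partial)\ar[r]\ar[d]&H_1(F)\ar[r]^{\tau_F}\ar[d]^{i_*}&H^1(F)\ar[d]^{\delta}\\
H_2(X)\ar[r]&H_1(V)\ar[r]^{\tau_V}&H^2(V,F).}$$

We claim that $\tau_F$ is the adjoint of $\pm\cH_F^\om$. For a 1-cycle $z$ in $\partial W\times(0,1)$, let $C^+$ and $C^-$ be the vertical cylinders from $z$ to the top and to the bottom. With the appropriate direction for the holonomy, the twisted chain $(C^--\om C^+)/(1-\om)$ has boundary $z$. A disjoint cycle $b$ meets $C^+$ in $\lk(b,z)$ points and $C^-$ in $\lk(z,b)$ points, counted with sign. Taking $z=\tau a$ and using \eqref{asym} and \eqref{GLform}, we find
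$$\pm\tau_F(a)(b)=\frac{\lk(\tau a,b)-\om\lk(b,\tau a)}{1-\om}=\frac{(\cG_F+\Om_F)-\om(\cG_F-\Om_F)}{1-\om}(a,b)=\cH_F^\om(a,b).$$

Since $F$ has no closed components, the top row extends to the exact sequence
$$0\to H^0(F)\to H_2(X_\partial)\to H_1(F)\xrightarrow{\tau_F}H^1(F)\to H_1(X_\partial)\to H_0(F)\to0.$$
It splits according to the decomposition $X_\partial=X_0\sqcup X_1$, where $X_j=\Si_j\times S^1\sm L_j$. Therefore
\begin{equation}\label{eta}
\dim H_1(X_j)=\dim H_2(X_j)=\eta_j.
\end{equation}

\smallskip\noindent\emph{Step 3: an isotropic subspace.}
Let $U=\Ker i_*$, which is invariant under complex conjugation, and let $R=\Ker\tau_F$ be the radical of the Hermitian form. A class in $H^1(F)$ annihilates $U$ if and only if it comes from $H^1(V)$, that is, if and only if it lies in $\Ker\delta$. By the diagram, the orthogonal complement of $U$ is therefore
$$U^\perp=\Ker(\delta\tau_F)=i_*^{-1}(\Ker\tau_V).$$
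In particular $U\subset U^\perp$, so the form induced on $U^\perp/(U+R)$ has the same signature as $\cH^\om_F$. The map $i_*$ embeds $U^\perp/(U+R)$ in $\Ker\tau_V/i_*R$. By exactness of the rows, $H_2(X)$ maps onto $\Ker\tau_V$ and $H_2(X_\partial)$ maps onto $R$. We conclude that
\begin{equation}\label{coker}
|\sig\cH_F^\om|\leq\dim\Coker\big(H_2(X_\partial)\to H_2(X)\big).
\end{equation}

\smallskip\noindent\emph{Step 4: reduction modulo two.}
Let $\FF$ be the residue field of a prime of $\ZZ[\om]$ above $2$. Some power $\zeta$ of $\om$ has odd order $m>1$, and $1+\zeta+\dots+\zeta^{m-1}=0$. Since $m\neq0$ in $\FF$, it follows that $\om\neq1$ in $\FF$.

Replace $X$ and $X_j$ by the compact exteriors. The cellular chain complex of $(X,X_j)$ with coefficients $\La$ is induced from a finite free complex over $\ZZ[\om]$. Ranks of matrices do not increase under reduction, so its Betti numbers over $\CC$ are at most those over $\FF$. Over $\FF$ the sign across $V$ disappears, and $\La$ becomes the local system $\FF_\om$, which is defined on all of $Z$. Both $Z$ and $\Si_j\times S^1$ are acyclic with coefficients $\FF_\om$. Thus excision and the Thom isomorphism in characteristic two give
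$$H_k(X,X_j;\FF_\om)\cong H_{k+1}(Z,X\cup\Si_j\times S^1;\FF_\om)\cong H_{k-1}(S,L_j;\FF).$$
Every component of $S$ meets both $L_0$ and $L_1$, so the last group vanishes for $k\neq2$ and has dimension $-\chi(S)$ for $k=2$. By the inequality of Betti numbers and equality of Euler characteristics, the same holds for $H_k(X,X_j;\La)$.

For $j=0,1$ we now have an exact sequence
$$0\to H_2(X_j)\to H_2(X)\to H_2(X,X_j)\to H_1(X_j)\to H_1(X)\to0.$$
Together with \eqref{eta}, it gives $\dim H_1(X)\leq\min(\eta_0,\eta_1)$ and $\dim H_2(X)=\dim H_1(X)-\chi(S)$. It also shows that the image of $H_2(X_\partial)$ in $H_2(X)$ has dimension at least $\max(\eta_0,\eta_1)$. Substituting into \eqref{coker} proves \eqref{goal}.
\end{proof}

\begin{remark}
For a nonorientable 3-manifold $V$, the kernel of $H_1(\partial V;\CC)\to H_1(V;\CC)$ need not be half-dimensional. It is zero for the product of a M\"obius band with a circle. For this reason we do not appeal to \cite[Lemma 3.1]{BK}. Steps 3 and 4 take its place, and they use the embedding of $V$ in an essential way.
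\end{remark}

\subsection{The coloring cover}
Let $(N,A)$ stand for either $(\Si,L)$ or $(W,S)$. A \emph{coloring} of $A$ is a class
$$\xi\in H^1(N\times I\sm A,N\times\partial I;\ZZ/2)$$
that equals $1$ on every meridian.

A spanning surface $F$ induces a coloring of $L$ by mod 2 intersection. Conversely, given a coloring $\xi$ and a diagram of $L$, shade the regions over which $\xi$ equals $1$ on a vertical segment. This is a checkerboard shading. Its checkerboard surface induces $\xi$, because two colorings differ by an element of $H^1(\Si\times I,\Si\times\partial I;\ZZ/2)$, and such elements are detected by vertical segments. When $\Si$ is connected, a link with a spanning surface $F$ thus has exactly two colorings, induced by $F$ and $F^*$.

Suppose that a coloring of a cobordism $S$ restricts to the colorings induced by $F_0$ and $F_1$. It defines a double cover of $W\times I\sm S$ with a section over $W\times\partial I$. This section extends over $\partial W\times I\sm(F_0\cup F_1)$ so as to change sheets across $F_0\cup F_1$. The result is a branching class, so the hypothesis of Theorem \ref{nullhom} holds. Applying this to the product cobordism, we see that for admissible $\om$ the numbers $\si_\om(L,F)$ and $\eta_\om(L,F)$ depend only on $L$ and the induced coloring $\xi$. We denote them by $\si_\om(L,\xi)$ and $\eta_\om(L,\xi)$.

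\begin{lemma}\label{cover}
There is a canonical double cover $\wh N\to N$, together with a canonical coloring $\wh\xi$ of the preimage $\wh A\subset\wh N\times I$ of $A$. Both are compatible with restriction from a cobordism to its ends. If $\Si$ is connected and $L$ has the colorings $\xi$ and $\xi^*$, then $(\wh\Si,\wh L,\wh\xi\,)=(\Si,L,\xi)\sqcup(\Si,L,\xi^*)$.
\end{lemma}

\begin{proof}
Since $H^*(N\times I,N\times\{1\})=0$, the exact sequence of a triple and the Thom isomorphism give, with $\ZZ/2$ coefficients,
$$H^1(N\times I\sm A,N\times\{1\})\cong H^2(N\times I,N\times I\sm A)\cong H^0(A).$$
So there is a double cover $P$ of $N\times I\sm A$ that is nontrivial on every meridian and has a given section over $N\times\{1\}$, and it is unique up to unique isomorphism. Let $\wh N$ be the restriction of $P$ to $N\times\{0\}$. The pullback of $P$ to $\wh N\times I\sm\wh A$ inherits a section over the top, and it has a tautological section over the bottom. It therefore defines a coloring $\wh\xi$.

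Compatibility with restriction follows from the uniqueness of $P$. The colorings of $A$ are the same as the sections of $P$ over the bottom, which gives the last statement.
\end{proof}

\begin{definition}
For any link $L\subset\Si\times I$ and any admissible $\om$, set
$$\wh\si_\om(L)=\tfrac12\,\si_\om(\wh L,\wh\xi\,),\qquad\wh\eta_\om(L)=\tfrac12\,\eta_\om(\wh L,\wh\xi\,).$$
\end{definition}

These can be read off from a diagram of $L$. The checkerboard surface of $\wh\xi$ contains one copy of each region, and it has two bands for each crossing, one joining each pair of opposite corners. If $\Si$ is connected and $L$ has a connected spanning surface $F$, then Lemma \ref{cover} gives
\begin{equation}\label{average}
\wh\si_\om(L)=\tfrac12\big(\si_\om(L,F)+\si_\om(L,F^*)\big).
\end{equation}

\begin{theorem}\label{MT}
Let $L_0$ and $L_1$ be any links in thickened surfaces, and let $S$ be any cobordism between them, orientable or not. Then for every admissible $\om$,
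$$\big|\wh\si_\om(L_1)-\wh\si_\om(L_0)-\tfrac12e(S)\big|+\big|\wh\eta_\om(L_1)-\wh\eta_\om(L_0)\big|\leq-\chi(S).$$
In particular, $\wh\si_\om$ and $\wh\eta_\om$ are concordance invariants of links.
\end{theorem}

\begin{proof}
The surface $\wh S\subset\wh W\times I$ is a cobordism from $\wh L_0$ to $\wh L_1$. By Lemma \ref{cover}, it has a coloring that restricts to the canonical colorings of its ends, so Theorem \ref{nullhom} applies to it. We have $\chi(\wh S)=2\chi(S)$. Also $e(\wh S)=2e(S)$, because a normal field on $S$ lifts to $\wh S$ and every crossing has two lifts of the same sign. Dividing by two gives the inequality. For a concordance, $\chi(S)=e(S)=0$.
\end{proof}

\section{Slice genus bounds}\label{sec4}
In this section, $K$ is a knot in a connected thickened surface, and its spanning surfaces are connected. We derive the genus bounds and show that the averaging in \eqref{average} cannot be avoided.

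\begin{corollary}\label{genus}
For every knot $K\subset\Si\times I$ and every admissible $\om$,
$$|\wh\si_\om(K)|+|\wh\eta_\om(K)-1|\leq2g_s(K).$$
If $K$ has a spanning surface $F$, then
\begin{align}
|\si(K,F)+\si(K,F^*)|&\leq4g_s(K)+n(K,F)+n(K,F^*),\label{sum}\\
|\si(K,F)|&\leq2g_s(K)+g(\Si)+n(K,F).\label{single}
\end{align}
In particular, the signature of a classical knot satisfies $|\si(K)|\leq2g_s(K)$.
\end{corollary}

\begin{proof}
The unknot has $\wh\si_\om=0$ and $\wh\eta_\om=1$, and an oriented cobordism of genus $g$ between knots has $e(S)=0$ and $-\chi(S)=2g$. So the first inequality follows from Theorem \ref{MT}.

As $\om\to-1$, the form $\cH_F^\om$ tends to $\cG_F$. Hence $|\si_\om(K,F)-\si(K,F)|\leq n(K,F)$ for admissible $\om$ close to $-1$, and likewise for $F^*$. Together with \eqref{average}, this gives \eqref{sum}. The form $\cH^\om_F$ is the restriction of $\cH^\om_{F^*}$ to a subspace of codimension $2g(\Si)$, so their signatures differ by at most $2g(\Si)$. Thus $|\si_\om(K,F)-\wh\si_\om(K)|\leq g(\Si)$, and \eqref{single} follows. For a classical knot, $g(\Si)=n(K,F)=0$ and $\si(K,F)=\si(K)$ by \cite{GL}.
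\end{proof}

\begin{example}
For $k\geq1$, let $K$ be the closure of the virtual 2-braid with $2k$ positive crossings followed by one virtual crossing. It has a diagram on the torus with $2k-1$ bigons and one further region, and it is not $\ZZ/2$ null-homologous.

The checkerboard surface $\wh F$ of $\wh K$ has $2k$ disks and $4k$ bands. The bands that run along the braid form one cycle $a$. Those that run across it form loops $b_1,\dots,b_{2k}$, which are parallel in $\wh\Si$. Counting crossings gives
$$\cG_{\wh F}=[2k]\oplus(-I_{2k}),\qquad \Om_{\wh F}(b_i,b_j)=0,\qquad e(\wh F,\wh K)=-4k.$$
The form $\cH^\om_{\wh F}$ is positive on $a$ and negative definite on the span of the $b_i$, so it is nonsingular with signature $1-2k$. Therefore $\wh\si_\om(K)=\frac12-2k$ and $\wh\eta_\om(K)=\frac12$, and Corollary \ref{genus} gives $g_s(K)\geq k$. Smoothing all the crossings gives a cobordism of genus $k$ to the unknot, so the bound is attained.
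\hfill$\Diamond$
\end{example}

\begin{theorem}\label{counter}
\textup{(i)} For every $m\geq1$, there is a knot $K_m$ in a thickened surface of genus $2m$, with a Seifert surface $G_m$, such that
$$g_s(K_m)\leq1,\qquad n(K_m,G_m)=0,\qquad\si(K_m,G_m)=2m.$$
Thus the coefficient of $g(\Si)$ in \eqref{single} is optimal.

\textup{(ii)} Let $f(K,F)=\sum_j c_j\,\si_{\om_j}(K,F)$ be a finite sum with $c_j\in\RR$ and $\om_j$ admissible. If $f$ is bounded on the pairs $(K,F)$ with $g_s(K)\leq1$, then $f(K,F)=\sum_jc_j\,\wh\si_{\om_j}(K)$ for all $(K,F)$.
\end{theorem}

\begin{proof}
We first describe a sum operation on knots with spanning surfaces. A spanning surface can be isotoped, along with its boundary, into a thin neighborhood of a graph. It then misses $D\times I$ for some disk $D\subset\Si$. Given two such surfaces, take the connected sum of the ambient surfaces along these disks, and join the spanning surfaces by a band compatible with the orientations of the two knots. The two surfaces have disjoint projections, so the form $\cL$ of the result is an orthogonal sum. The edges of the band are oppositely oriented, so the Euler numbers add. Hence $\si_\om$ is additive for every $\om\neq1$, whatever choices are made.

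Fix a knot $J\subset\Si\times I$ with spanning surface $F$, and let $(J_m,F_m)$ in $\Si_m\times I$ be a sum of $m$ copies of $(J,F)$. By \eqref{dual}, the form $\cL_{F_m^*}$ is the orthogonal sum of $m$ copies of $\cL_{F^*}$. Let $-J_m$ denote $J_m$ with reversed orientation, regarded in $-\Si_m\times I$. Define $(K_m,G_m)$ to be a sum of $(J_m,F_m)$ and $(-J_m,F_m^*)$. Then
\begin{equation}\label{difference}
\si_\om(K_m,G_m)=m\big(\si_\om(J,F)-\si_\om(J,F^*)\big)\quad\text{for all }\om\neq1.
\end{equation}

We claim that $g_s(K_m)\leq1$. Cutting the last band is an oriented saddle move that turns $K_m$ into a two-component link. Attach a 3-dimensional 2-handle along the neck of $\Si_m\#-\Si_m$, which misses the projection of this link. After an isotopy, we arrive at $J_m\sqcup-J_m$ in $(\Si_m\sqcup-\Si_m)\times I$. This link bounds the product annulus in $(\Si_m\times[0,1])\times I$. Altogether, $K_m$ bounds an oriented surface of genus one in some $W\times I$. Removing from $W$ a small ball about a generic point of the projection of this surface gives a genus one cobordism from the unknot, which proves the claim.

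For (ii), boundedness of $f$ and \eqref{difference} force $f(J,F)=f(J,F^*)$ for all $(J,F)$. The conclusion then follows from \eqref{average}.

For (i), let $\Si$ be the torus. Start with the punctured torus in $\Si\times\{\frac12\}$, viewed as a disk with two bands, and insert a positive full twist in each band. Call the result $F$ and let $J=\partial F$. Before twisting, $\cL_F$ is skew-symmetric, so after twisting $\cG_F=[2]\oplus[2]$. The surface is orientable, so $e(F,J)=0$ and $\si(J,F)=2$. By \eqref{dual}, the form $\cG_{F^*}$ vanishes on $H_1(\Si)$, and it pairs $H_1(\Si)$ with $H_1(F)$ by $(a,y)\mapsto p_*a\cdot y$. This pairing is nonsingular, because $p_*\co H_1(F)\to H_1(\Si)$ is an isomorphism. So $\cG_{F^*}$ is nonsingular and $\si(J,F^*)=0$.

Therefore $\cG_{G_m}$ is nonsingular, and \eqref{difference} with $\om=-1$ gives $\si(K_m,G_m)=2m$. The surface $G_m$ is a boundary connected sum of orientable surfaces, so it is a Seifert surface.
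\end{proof}

We end with two questions that our methods leave open. The first is whether the Brown invariants of \cite{BK}, evaluated on the coloring cover, give concordance invariants of arbitrary links. The second is whether cyclic covers of higher degree extend the whole Levine-Tristram signature function of classical knots to a slice genus bound for all knots in thickened surfaces.

\end{document}
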